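\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=22mm]{geometry}
\usepackage[round]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\bf\Large A short derivation of the gauge function\\[2pt] of inverted extreme value vine copulas}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The gauge function of a random vector with exponential margins records the rate at which its density decays along each ray. \citet{SWT} found a recursive formula for the gauge function of a $D$-vine with inverted extreme value pair copulas. We give a short proof that needs no asymptotic expansions. When the variables are multiplied by $\eps$, their conditional cumulative hazards obey an exact recursion in which $\eps$ appears only as a coefficient, and the formula is the case $\eps=0$. The same proof applies to every regular vine.
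\end{abstract}

\noindent{\bf Keywords:} cumulative hazard; gauge function; multivariate extremes; vine copula.

\section{Introduction}\label{sec:intro}
Many features of the joint tail of a random vector can be read from the decay of its density. Let $\bm X=(X_1,\ldots,X_d)$ have standard exponential margins, and for $\cC\subseteq\cD=\{1,\ldots,d\}$ let $f_\cC$ be the density of $\bm X_\cC=(X_i:i\in\cC)$. A \emph{gauge function} for $\bm X_\cC$ is a continuous function $g_\cC:[0,\infty)^{|\cC|}\to[0,\infty)$, homogeneous of order 1, such that
\begin{equation}\label{eqn:gauge}
-\ln f_\cC(t\bm x_\cC)\sim t\,g_\cC(\bm x_\cC),\qquad t\to\infty,\quad \bm x_\cC\in(0,\infty)^{|\cC|}.
\end{equation}
Its values on the boundary of the orthant, where the density often vanishes, are fixed by continuity. We omit the subscript when $\cC=\cD$. \citet{Nolde2014} relates the gauge function to the coefficient of tail dependence of \citet{Ledford1996}, and \citet{NW} connect it with several other descriptions of extremal dependence.

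Vine copulas assemble a multivariate distribution from bivariate ones \citep{Joe1996,Bedford2002,Aas2009}. For asymptotically dependent pair copulas, \citet{Joe2010} calculate tail dependence functions recursively, and \citet{Kiriliouk} decompose tail copula densities along a vine. In the geometric framework, \citet{PW} study gauge functions that split additively over a decomposable graph. Our subject is Theorem~1 of \citet{SWT}, which gives the gauge function of a $D$-vine with inverted extreme value components in any dimension.

The only earlier proof that we know is the original one. It splits the log density by inclusion--exclusion over three sub-vines. Two lemmas expand the pair copula density and the conditional distribution function at arguments of the form $1-ae^{-bt}\{1+o(1)\}$. The cases $d=3$ and $d=4$ are calculated separately, and an induction then carries the formula and the expansions together.

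We avoid these steps by postponing the limit. The conditional cumulative hazards of $\eps\bm X$, where $\eps=1/t$, satisfy a one-line recursion that still makes sense at $\eps=0$. They also determine the density, so the theorem follows by continuity. The formula need not be known in advance, and the induction starts from the margins.

The ingredients are familiar. The recursion for conditional distributions in a vine is due to \citet{Joe1996}. The conditional survivor function of an inverted extreme value pair appears in \citet{PT} and \citet{SWT}. Our factorisation of the density corresponds to the transformation of \citet{Rosenblatt}, and the scaling $-\eps\ln$ is standard in large deviations. That conditional survivor functions decay at a rate equal to a difference of gauge functions is part of the induction hypothesis of \citet{SWT}. What we add is the observation that, on the right scale, the whole calculation is exact and continuous in $\eps$.

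Section~\ref{sec:vines} describes the model, Section~\ref{sec:results} states the results, and Section~\ref{sec:discussion} comments on the method. The theorem is proved in Appendix~\ref{app:thm}. Appendix~\ref{app:prop}, which that proof does not use, shows that our regularity conditions lose no generality.

\section{Vine copula modelling}\label{sec:vines}
\subsection{Inverted extreme value copulas}
A bivariate exponent measure $V$ is determined by a probability measure $H$ on $[0,1]$ with mean $1/2$. We work with
\[
\ell(a,b)=V(1/a,1/b)=2\int_0^1\max\{wa,(1-w)b\}\,dH(w),\qquad a,b\ge0,
\]
where $1/0=\infty$. In standard exponential margins, the associated inverted extreme value copula has joint survivor function $e^{-\ell(a,b)}$. The function $\ell$ is continuous, convex, non-decreasing and homogeneous of order 1, with $\max(a,b)\le\ell(a,b)\le a+b$.

Like \citet{SWT}, we assume throughout that the partial derivatives $V_1$, $V_2$ and $V_{12}$ exist. The convex function $\phi(r)=\ell(r,1)$ is then twice differentiable for $r>0$, and with $r=a/b$,
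\[
\ell_1=\phi'(r),\qquad \ell_2=\phi(r)-r\phi'(r),\qquad \ell_{12}=-r\phi''(r)/b .
\]
In particular, $\ell_1$ and $\ell_2$ are continuous. To establish that the limit in \eqref{eqn:gauge} exists, we use two conditions:
\begin{itemize}
\item[(A1)] $\ell(a,b)>\max(a,b)$ for all $a,b>0$;
\item[(A2)] $V_{12}$, or equivalently $\ell_{12}$, is continuous on $(0,\infty)^2$.
\end{itemize}
Convexity gives $a\ell_1(a,b)\ge\ell(a,b)-b$ and $b\ell_2(a,b)\ge\ell(a,b)-a$, while subadditivity gives $\ell_1,\ell_2\le1$. Under (A1) we therefore have
\begin{equation}\label{eqn:signs}
0<\ell_1\le1,\qquad 0<\ell_2\le1,\qquad \ell_{12}\le0\qquad\text{on }(0,\infty)^2.
\end{equation}

\subsection{Conditional distributions in a vine}\label{subsec:cond}
Write $\cS i$ for $\cS\cup\{i\}$ and $\cS ij$ for $\cS\cup\{i,j\}$. The $D$-vine on $\cD$ has an edge $\{i,j\mid\cS\}$ for each $i<j$, with $\cS=\{i+1,\ldots,j-1\}$. The pair copula on this edge is the copula of $(X_i,X_j)$ given $\bm X_\cS$. For an inverted extreme value copula with $\ell=\ell^{\{i,j\mid\cS\}}$, this means that
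\begin{equation}\label{eqn:vine}
\Pr(X_i>y_i,X_j>y_j\mid\bm X_\cS=\bm y_\cS)=\exp\left\{-\ell\left(-\ln\bar F_{i\mid\cS},-\ln\bar F_{j\mid\cS}\right)\right\},
\end{equation}
where $\bar F_{k\mid\cS}=\Pr(X_k>y_k\mid\bm X_\cS=\bm y_\cS)$. As usual, conditional distributions and densities are the versions obtained by differentiating these relations.

Call a pair \emph{admissible} if it is $k\mid\emptyset$ for some $k$, or is $i\mid\cS j$ or $j\mid\cS i$ for some edge $\{i,j\mid\cS\}$. In a $D$-vine, $k\mid\cS$ with $k\notin\cS$ is admissible exactly when $\cS k$ is a run of consecutive indices with $k$ at one end. Hence
\begin{equation}\label{eqn:P}
i\mid\cS\text{ and }j\mid\cS\text{ are admissible for every edge }\{i,j\mid\cS\}.
\end{equation}

\section{Vine copulas with inverted extreme value components}\label{sec:results}
\subsection{Gauge functions for $D$-vines}
We regard each $g_\cC$ as a function of $\bm x$ that involves only $\bm x_\cC$, and put $g_\emptyset=0$ and $g_{\{k\}}=x_k$.

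\begin{thm}[\citealp{SWT}]\label{thm:main}
Let $\bm X$ follow a $d$-dimensional $D$-vine whose pair copulas are inverted extreme value copulas satisfying (A1) and (A2). Then $\bm X_\cC$ has a gauge function for every run $\cC$ of consecutive indices, and for every edge $\{i,j\mid\cS\}$,
\begin{equation}\label{eqn:main}
g_{\cS ij}=g_\cS+\ell^{\{i,j\mid\cS\}}\left(g_{\cS i}-g_\cS,\;g_{\cS j}-g_\cS\right)\qquad\text{on }[0,\infty)^d.
\end{equation}
In particular,
\[
g=g_{\cD\setminus\{1,d\}}+V^{\{1,d\mid\cD\setminus\{1,d\}\}}\left(\frac1{g_{\cD\setminus\{d\}}-g_{\cD\setminus\{1,d\}}},\frac1{g_{\cD\setminus\{1\}}-g_{\cD\setminus\{1,d\}}}\right).
\]
\end{thm}

The proof is given in Appendix~\ref{app:thm}. The original statement presupposes a gauge function and does not list (A1) or (A2), although its proof relies on conditions of this kind. The positivity of the constant in Lemma~2 of \citet{SWT}, for both orders of conditioning, is equivalent to (A1), and their Lemma~1 requires local control of $V_{12}$. The next result, proved in Appendix~\ref{app:prop}, recovers the statement with neither condition.

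\begin{prop}\label{prop:general}
Let $\bm X$ follow a $D$-vine with inverted extreme value pair copulas, and assume neither (A1) nor (A2). If $\bm X$ has a gauge function, then (A1) holds on every edge, and the gauge function is the one generated by \eqref{eqn:main}.
\end{prop}

\subsection{Gauge functions for $C$-vines and other regular vines}
The proofs use the shape of the vine only through \eqref{eqn:P}, and this holds in every regular vine. It is immediate in the first tree. In a later tree, an edge $\{i,j\mid\cS\}$ joins two edges $e$ and $e'$ of the preceding tree, which involve the variables $\cS i$ and $\cS j$, respectively, and share a node. The conditioning variables of $e$ occur in both of its nodes, and therefore in $e'$. Since $i$ does not occur in $e'$, it is one of the two conditioned variables of $e$. Thus $i\mid\cS$ is admissible, and likewise $j\mid\cS$.

Formula \eqref{eqn:main} therefore holds on every edge of every regular vine. The edge $\{d-1,d\mid 1,\ldots,d-2\}$ of a $C$-vine gives the formula in Section~4.2.2 of \citet{SWT}.

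\subsection{Inverted logistic example}
For $\alpha\in(0,1)$, the function $\ell(a,b)=(a^{1/\alpha}+b^{1/\alpha})^\alpha$ satisfies (A1) and (A2), so Theorem~\ref{thm:main} covers vines with inverted logistic components. This family also shows why boundary values have to be defined by continuity. For $d=2$, with $\ell=\ell(x_1,x_2)$, the density is
\[
f(x_1,x_2)=(x_1x_2)^{1/\alpha-1}\,\ell^{1-2/\alpha}\,(\ell+1/\alpha-1)\,e^{-\ell}.
\]
Here $g(0,1)=1$, whereas $f(0,t)=0$ for all $t>0$.

\section{Discussion}\label{sec:discussion}
The simplification comes from the fact that an inverted extreme value copula is exactly homogeneous on the cumulative hazard scale. Conditioning adds one term that is homogeneous of order 0, and rescaling multiplies this term by $\eps$. Extreme value pair copulas lack this structure, so the method does not replace the calculations for mixed vines in Section~5 of \citet{SWT}. Like the original theorem, our results concern the density limit \eqref{eqn:gauge}. Deducing convergence of sample clouds also requires control near the boundary of the orthant \citep[see][]{NW}, which we have not considered.

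\appendix
\section*{Appendix}

\section{Proof of Theorem~\ref{thm:main}}\label{app:thm}
\subsection{An exact recursion for conditional hazards}
Let $\bm x\in(0,\infty)^d$ and $\eps=1/t>0$. For admissible $k\mid\cS$, the conditional cumulative hazard and hazard rate of $\eps X_k$ are
\[
\Lambda_{k\mid\cS}(\bm x,\eps)=-\eps\ln\Pr(X_k>tx_k\mid\bm X_\cS=t\bm x_\cS),\qquad
\lambda_{k\mid\cS}=\partial\Lambda_{k\mid\cS}/\partial x_k .
\]
They depend on $\bm x$ only through $\bm x_{\cS k}$.

\begin{lemma}\label{lem:cont}
Each $\Lambda_{k\mid\cS}$ and $\lambda_{k\mid\cS}$ extends to a positive continuous function of $(\bm x,\eps)$ on $\Omega=(0,\infty)^d\times[0,\infty)$.
\end{lemma}

\begin{proof}
We use induction on $|\cS|$, starting from $\Lambda_{k\mid\emptyset}=x_k$ and $\lambda_{k\mid\emptyset}=1$. Take an edge $\{i,j\mid\cS\}$ with function $\ell$. By \eqref{eqn:P}, the induction hypothesis applies to $i\mid\cS$ and $j\mid\cS$. Put $A=\Lambda_{i\mid\cS}$ and $B=\Lambda_{j\mid\cS}$. At $\bm y=t\bm x$, the probability in \eqref{eqn:vine} equals $e^{-t\ell(A,B)}$ by homogeneity. Dividing its derivative in $x_j$ by that of $\bar F_{j\mid\cS}=e^{-tB}$ gives $\bar F_{i\mid\cS j}=\ell_2(A,B)\,e^{-t\{\ell(A,B)-B\}}$. That is,
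\begin{equation}\label{eqn:Lambda}
\Lambda_{i\mid\cS j}=\ell(A,B)-B-\eps\ln\ell_2(A,B).
\end{equation}
Differentiating in $x_i$,
\begin{equation}\label{eqn:lambda}
\lambda_{i\mid\cS j}=\lambda_{i\mid\cS}\left\{\ell_1(A,B)-\eps\,\frac{\ell_{12}(A,B)}{\ell_2(A,B)}\right\}.
\end{equation}
By (A1), (A2) and \eqref{eqn:signs}, both right-hand sides are positive and continuous on all of $\Omega$. The pair $j\mid\cS i$ is treated symmetrically.
\end{proof}

\subsection{Calculation of the gauge function}\label{app:calc}
For admissible $k\mid\cS$, differentiating $\bar F_{k\mid\cS}=e^{-t\Lambda_{k\mid\cS}}$ shows that the conditional density $f_{\cS k}/f_\cS$ at $t\bm x$ is $\lambda_{k\mid\cS}\,e^{-t\Lambda_{k\mid\cS}}$, where $f_\emptyset=1$. Hence
\begin{equation}\label{eqn:chain}
-\eps\ln f_{\cS k}(t\bm x_{\cS k})=-\eps\ln f_\cS(t\bm x_\cS)+\Lambda_{k\mid\cS}-\eps\ln\lambda_{k\mid\cS}.
\end{equation}
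By Lemma~\ref{lem:cont}, $\Lambda_{k\mid\cS}-\eps\ln\lambda_{k\mid\cS}\to\Lambda_{k\mid\cS}(\bm x,0)$ as $\eps\to0$. If $\cS$ is non-empty, then by \eqref{eqn:P} it equals $\cS'k'$ for some admissible $k'\mid\cS'$. Adding one variable at a time, we see that the left-hand side of \eqref{eqn:chain} has a positive limit $g_{\cS k}$, and that
\[
\Lambda_{k\mid\cS}(\bm x,0)=g_{\cS k}-g_\cS .
\]
Equation \eqref{eqn:Lambda} at $\eps=0$ now reads
\[
g_{\cS ij}-g_{\cS j}=\ell\left(g_{\cS i}-g_\cS,\;g_{\cS j}-g_\cS\right)-\left(g_{\cS j}-g_\cS\right),
\]
which is \eqref{eqn:main} on $(0,\infty)^d$.

Finally, $\ell\ge\max$ on $[0,\infty)^2$, so the differences in \eqref{eqn:main} stay non-negative when the recursion is run on $[0,\infty)^d$. Since each $\ell$ is continuous and homogeneous, the recursion extends the limits to continuous homogeneous functions on the closed orthant. \qed

\section{Proof of Proposition~\ref{prop:general}}\label{app:prop}
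\subsection{Removing condition (A2)}\label{app:A2}
Suppose first that (A1) holds on every edge. Since \eqref{eqn:Lambda} does not involve $\ell_{12}$, the proof of Lemma~\ref{lem:cont} gives everything except continuity of the hazard rates. By \eqref{eqn:signs} and \eqref{eqn:lambda}, each $\lambda_{k\mid\cS}$ is still bounded below by a positive continuous function on $\Omega$. As $\Lambda_{k\mid\cS}$ is positive and increasing in $x_k$, and continuous at $\eps=0$, for every $M>0$ and fixed values of the other coordinates we have
\[
\int_0^M\sum_{n\ge1}n^{-2}\lambda_{k\mid\cS}(\bm x,1/n)\,dx_k\le\sum_{n\ge1}n^{-2}\Lambda_{k\mid\cS}(\bm x,1/n)\Big|_{x_k=M}<\infty .
\]
For almost every $\bm x$, therefore, $\lambda_{k\mid\cS}(\bm x,1/n)=o(n^2)$, and so $n^{-1}\ln\lambda_{k\mid\cS}(\bm x,1/n)\to0$. At such points, Section~\ref{app:calc} applies along $\eps=1/n$. Any gauge function of $\bm X$ thus agrees almost everywhere with the function generated by \eqref{eqn:main}. Both are continuous, so they agree on $[0,\infty)^d$.

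\subsection{Necessity of condition (A1)}
Suppose that (A1) fails on an edge $\{i,j\mid\cS\}$, chosen with $|\cS|$ minimal. By symmetry and homogeneity, we may assume that $\ell(r,1)=1$ for some $r>0$. Then $\ell(a,b)=b$ whenever $a\le rb$.

The functions $A=\Lambda_{i\mid\cS}$ and $B=\Lambda_{j\mid\cS}$ are built from edges satisfying (A1), so they are positive and continuous on $\Omega$, as in Section~\ref{app:A2}. Since $\ell(a,b)\le a+b$ on every edge, repeated use of \eqref{eqn:Lambda} gives $A(\bm x,0)\le x_i$, while $B$ does not involve $x_i$. Taking $x_i$ small, we find a non-empty open box $U\subset(0,\infty)^d$ on which $A<rB$ for all small $\eps$.

On $tU$, the joint survivor function \eqref{eqn:vine} is then $e^{-tB}$, which does not vary with $x_i$. Hence $\Pr(\bm X\in tU)=0$ for all large $t$. It follows that, for almost every $\bm x\in U$, we have $f(n\bm x)=0$ for all large integers $n$. This contradicts \eqref{eqn:gauge}. \qed

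\end{document}
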